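\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{Im}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ctG}{\widetilde{\mathcal{G}}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
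\newcommand{\ra}{\rangle}

\begin{document}

\title[Local moduli of the $G_2$ Strominger system]{Local structure and singularities of the moduli space of the Strominger system in dimension $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the moduli space of the Strominger system on a compact $7$-manifold near an arbitrary solution. For a compact structure group it is Hausdorff, and locally the quotient of a finite-dimensional real analytic set by a compact group. When the scalar torsion is allowed to vary, the expected dimension is $b_3$, and the obstruction space is dual to the kernel of the differential of a Lagrangian period map. We then show that the moduli space need not be an orbifold, and that every real algebraic singularity occurs if non-compact groups are admitted. We also construct unobstructed solutions with torsion on a Joyce manifold.
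\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Joyce \cite{joy}, torsion-free $G_2$ structures on a compact $7$-manifold, taken up to isotopy, form a manifold of dimension $b_3$ on which periods are local coordinates. Clarke, Garcia-Fernandez and Tipler \cite{CGT} asked what remains of this picture when the $G_2$ structure has torsion and is coupled to an instanton. This paper answers the local part of that question.

Let $M$ be a compact connected oriented $7$-manifold, $P$ a principal $G$-bundle over $M$, and $c$ a non-degenerate invariant symmetric pairing, of any signature, on the Lie algebra $\fg$ of $G$. For a positive $3$-form $\om$, a function $\phi$, a connection $\theta$ on $P$ and a constant $\lambda$, consider the equations
\begin{equation}\label{eq:system}
\begin{aligned}
d\om\wedge\om&=-3\lambda\,\vol, &\qquad d(e^{4\phi}*\om)&=0,\\
F_\theta\wedge*\om&=0, & dH&=c(F_\theta\wedge F_\theta),
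\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:H}
H=-*(d\om+4d\phi\wedge\om)-\tfrac{\lambda}{2}\om .
\end{equation}
For $\lambda=0$ this is the Strominger system of \cite{CGT}, which describes heterotic compactifications to $3$-dimensional Minkowski space. With $\lambda$ free it is the \emph{heterotic $G_2$ system} \cite{DLS,SGLS}, which also allows anti-de Sitter space. In physics $P=P_M\times_MP_K$, where $P_M$ is a frame bundle and $K$ is compact, and $\theta=(\nabla,A)$. The basic solution is the \emph{standard embedding}, in which $\om$ is torsion-free and $\nabla=A$ is the Levi-Civita connection.

Let $\ctG$ be the group of automorphisms of $P$ covering orientation-preserving diffeomorphisms. We give the quotient $C^\infty$ topology to
\begin{align*}
\cM&=\{\text{solutions of \eqref{eq:system} with }\lambda=0\}/\ctG,\\
\cN&=\{\text{solutions of \eqref{eq:system} with }\textstyle\int_Me^{4\phi}\vol=1\}/\ctG .
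\end{align*}
A constant can always be added to $\phi$, so $\cM=\RR\times\{[x]\in\cN:\lambda=0\}$.

The main theorem of \cite{CGT}, published in \cite{CGT2}, says that the space $H^1(KS_7)$ of infinitesimal deformations at a point of $\cM$ is finite dimensional. It is presented there as a first step towards a manifold structure on $\cM$, and the goal set in \cite[Section 3]{CGT2} is to show that solutions come in smooth families whose dimension is an index. Infinitesimal deformations are also studied in \cite{DLS,DLMS2}, and an expected dimension for the $6$-dimensional system is computed in \cite{LLSS}. The non-linear deformation results known to us concern a neighbourhood of the torsion-free case. Brongers \cite{Br} obtains a formal finite-dimensional model with a potential, near the standard embedding and to first order in $\alpha'$, for the variant in which $\nabla$ is the Hull connection. Clarke, Garcia-Fernandez, Moreno and Tipler \cite{CGMT} analyse the deformation complex in the limit $c=0$. They use it to deform a torsion-free structure with an acyclic instanton to families of large volume solutions of \eqref{eq:system}.

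Our main result holds at every solution $x$, with no smallness or non-degeneracy hypothesis. In Section \ref{sec:moduli} we define a period map $\Pi$ with values in $H^3(M,\RR)\times H^4(M,\RR)$. Let $O_x$ be the kernel of $d\Pi$ on the infinitesimal deformations of $x$.

\begin{theorem}\label{thm:intro}
Let $G$ be compact. Then $\cM$ and $\cN$ are Hausdorff, and each point $[x]$ has a neighbourhood homeomorphic to the quotient of a finite-dimensional real analytic set by the compact isotropy group of $x$. For $\cN$, this set is defined by $\dim O_x$ equations in $b_3(M)+\dim O_x$ unknowns. If $O_x=0$, it is a manifold of dimension $b_3(M)$ which $\Pi$ embeds as a Lagrangian submanifold.
\end{theorem}

Theorem \ref{thm:main} is a more precise version, which also treats non-compact groups. At a torsion-free structure with $G$ trivial one has $O_x=0$ (Lemma \ref{lem:joyce}), and we recover Joyce's smoothness theorem. One would like smoothness to hold in general, at least where the isotropy is finite. This is false.

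\begin{theorem}\label{thm:sing}
\leavevmode
\begin{enumerate}
\item[(i)] On every compact manifold with a torsion-free $G_2$ structure, the standard embedding has a class in $H^1(KS_7)$ which is tangent to no smooth curve of solutions.
\item[(ii)] There is a compact flat $7$-manifold $M_0$ with an $SO(3)$-bundle $P_K$ such that, both for $P=P_K$ and for $P=P_{M_0}\times_{M_0}P_K$ with $P_{M_0}$ the $SO(7)$-frame bundle, $\cM$ has an open subset homeomorphic to $Y\times\RR^m$ for some $m$. Here $Y$ is the union of three half-lines with a common endpoint. In particular $\cM$ is not a topological orbifold.
\item[(iii)] For every real algebraic set $X\subset\RR^n$ there are data $(G,P,c)$ on $M_0$, with $G$ a finite extension of a nilpotent group, such that $\cM$ is Hausdorff and has an open subset homeomorphic to $X\times\RR^m$ for some $m$.
\end{enumerate}
All points of the open sets in (ii) and (iii) have finite isotropy.
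\end{theorem}

The unobstructed case does occur with non-zero torsion. It is asked in \cite{CGT} whether a torsion-free structure can be deformed to a solution with torsion of the system with $\lambda=0$. The existence theorem \cite[Theorem 1.1]{CGMT} does not prescribe $\lambda$. We combine a perturbation argument of the same kind with a symmetry which forces $\lambda$ to vanish.

\begin{theorem}\label{thm:exist}
Let $M$ be Joyce's simply connected manifold with $b_2=12$ and $b_3=43$. There are a structure $\om_0$ of holonomy $G_2$, a $U(1)^2$-bundle and a pairing $c$ with the following property. For small $\epsilon\neq0$, the system \eqref{eq:system} with pairing $\epsilon c$ has a solution $x_\epsilon$ with $\lambda=0$, $H\neq0$ and $O_{x_\epsilon}=0$, whose $3$-form tends to $\om_0$ as $\epsilon\to0$.
\end{theorem}

We do not know whether Theorem \ref{thm:sing}(iii) holds with $G$ compact, or whether Theorem \ref{thm:exist} holds for a bundle of the form $P_M\times_MP_K$. The solutions in Theorem \ref{thm:sing} have $H=0$. Throughout, $\theta$ is an independent unknown, as in \cite{CGT}, so the Hull connection variant is not treated.

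\section{Local moduli of the Strominger system in dimension $7$}\label{sec:moduli}

Positive $3$-forms are assumed to induce the given orientation. We write $\psi=*\om$ and $\Psi=e^{4\phi}\psi$. Cohomology has real coefficients, and $H^4(M)$ is identified with the dual of $H^3(M)$. From now on a \emph{solution} is a solution of \eqref{eq:system} with $\int_M e^{4\phi}\vol=1$.

A \emph{configuration} is a tuple $(\om,\phi,\theta,H,\lambda)$, where $H$ is any $3$-form with $dH=c(F_\theta\wedge F_\theta)$. A solution is regarded as a configuration by \eqref{eq:H}. Fix a solution $x=(\om,\phi,\theta,H,\lambda)$, and let $\cH^3\simeq H^3(M)$ be its space of harmonic $3$-forms. For $a\in\Om^1(\ad P)$ put
$$
CS(a)=2c(a\wedge F_\theta)+c(a\wedge d^\theta a)+\tfrac13c(a\wedge[a\wedge a]),
$$
so that $dCS(a)=c(F_{\theta+a}\wedge F_{\theta+a})-c(F_\theta\wedge F_\theta)$. Every configuration has the form
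\begin{equation}\label{eq:chart}
x(h,q)=\big(\om+\gamma,\ \phi+u,\ \theta+a,\ H+h+db+CS(a),\ \lambda+\ell\big),
\end{equation}
where $h\in\cH^3$ and $q=(\xi,b,\ell)$, with
$$
\xi=(\gamma,u,a)\in\Om^3\times\Om^0\times\Om^1(\ad P),\qquad b\in\Om^2,\qquad \ell\in\RR .
$$
The pair $(h,q)$ is unique if $b$ is required to be coexact. The variation of the $3$-form in \eqref{eq:chart} is
\begin{equation}\label{eq:Hdot}
\dot H=\dot h+d\big(\dot b-c(a\wedge\dot a)\big)+2c(\dot a\wedge F_{\theta+a}).
\end{equation}
Hence the map $s=[h]\in H^3(M)$ has differential $[\dot H-2c(\dot\theta\wedge F)]$, and is independent of $x$ up to an additive constant. We call $s$ the \emph{string class}. Its differential is the flux map of \cite{grt,CGT}. On solutions we define the \emph{period map}
$$
\Pi=(s,[\Psi])\in H^3(M)\times H^4(M)=T^*H^3(M).
$$

\subsection{Main Result}

The Lie algebra of $\ctG$ is $\Om^0(TP/G)$. If $\zeta$ in this space projects to the vector field $V$, its action at $x$ is
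$$
\bfP\zeta=(L_V\om,\ L_V\phi,\ d^\theta r+\iota_VF_\theta),\qquad r=\theta(\zeta).
$$
Let $H^1_x$ be the space of $(\dot\om,\dot\phi,\dot\theta,\dot\lambda)$ which satisfy the linearisation of \eqref{eq:system} and of the normalisation, modulo $\im\bfP$. By Lemma \ref{lem:noether} below $d\Pi$ descends to $H^1_x$, and we set
$$
O_x=\ker\big(d\Pi\colon H^1_x\to H^3(M)\times H^4(M)\big).
$$
When $\lambda=0$, the space studied in \cite{CGT} is $H^1(KS_7)=\RR\oplus\ker(d\lambda\colon H^1_x\to\RR)$. The first summand consists of the constant variations of $\phi$.

We call $P$ \emph{proper} if a sequence of gauge transformations $u_n$ has a convergent subsequence whenever there are connections $\theta_n$ such that $\theta_n$ and $u_n^*\theta_n$ both converge. By parallel transport, it suffices that the values of $u_n$ at one point have a convergent subsequence. Thus $P$ is proper if $G$ is compact.

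\begin{theorem}\label{thm:main}
Let $G$ be a Lie group and $x$ a solution. There are a finite-dimensional vector space $\cK$ and a real analytic function $W(h,y)$ on a neighbourhood of $0$ in $H^3(M)\times\cK$ such that
$$
Z=\{(h,y):\partial_yW=0\}
$$
has the following properties.
\begin{enumerate}
\item[(i)] $Z$ parametrises a continuous family of smooth solutions, with $0$ corresponding to $x$. Every solution close to $x$ is $\ctG$-equivalent to a member of the family. The kernel of the differential of $\partial_yW$ at $0$ is $H^1_x$, and on $Z$
$$
s=h,\qquad [\Psi]=\partial_hW,\qquad \lambda=W.
$$
\item[(ii)] If $P$ is proper, then $\cN$ is Hausdorff, and the isotropy group $\Gamma$ of $x$ is a compact Lie group which acts linearly on $H^3(M)\times\cK$ and preserves $W$. The map $Z/\Gamma\to\cN$ is a homeomorphism onto an open set.
\item[(iii)] The subspace $d\Pi(H^1_x)$ is Lagrangian, so that
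$$
\dim H^1_x-\dim O_x=b_3(M).
$$
Near $0$, the set $Z$ is isomorphic to the zero set of an analytic germ $\kappa\colon H^1_x\to O_x^*$ with $\kappa(0)=0$ and $d\kappa(0)=0$. If $O_x=0$, then near $0$ the set $Z$ is a manifold and $\Pi$ is a Lagrangian embedding.
\end{enumerate}
\end{theorem}

In particular $\cM$ is modelled on $\RR\times\{W=0,\ \partial_yW=0\}/\Gamma$, and Theorem \ref{thm:intro} follows. At a point of $\cM$ we also obtain
$$
\dim H^1(KS_7)=b_3(M)+\dim O_x+1-\rk d\lambda\ \geq\ b_3(M).
$$

\begin{cor}
If $P$ is proper, $\cM$ and $\cN$ are locally homeomorphic to finite polyhedra. For any $P$, the string classes of solutions with $\lambda=0$ and $[\Psi]\neq0$ form a set of measure zero in $H^3(M)$.
\end{cor}

\begin{proof}
Intersect $Z$, or $Z\cap\{W=0\}$, with a small closed invariant ball. Generators of the ring of $\Gamma$-invariant polynomials embed the quotient as a compact subanalytic set, and such sets are triangulable \cite{Hardt}.

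The space of solutions is second countable. The equivalences in (i) are constructed in Lemma \ref{lem:coulomb} and are isotopic to the identity, so they preserve $s$. It is therefore enough to treat one set $Z\cap\{W=0\}$. This is a countable union of manifolds, and on each of them $\la[\Psi],ds\ra=dW=0$. Points with $[\Psi]\ne0$ are thus critical for $s$, and Sard's theorem applies.
\end{proof}

\subsection{Strategy of the proof}

The system \eqref{eq:system} is overdetermined and of mixed order, and the ellipticity proved in \cite{CGT} gives no finite-dimensional obstruction space. We treat $H$ as an unknown. Solutions are then the critical points of a functional along the fibres of $s$. Its Hessian is a symmetric first order operator, which is Fredholm on a slice. Invariance of the functional shows that no equation is lost by restricting to the slice. The function $W$ is obtained by the finite-dimensional reduction of Kuranishi \cite{ku}, as in Koiso's work on Einstein metrics \cite{Koiso}. Part (iii) is then the linear algebra of generating families of Lagrangians.

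\section{The superpotential revisited}

We use the conventions and the following facts from \cite{Bryant}. There are unique forms $\tau_0\in\Om^0$, $\tau_1\in\Om^1$, $\tau_2\in\Om^2_{14}$, $\tau_3\in\Om^3_{27}$ with
$$
d\om=\tau_0\psi+3\tau_1\wedge\om+*\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\tau_2\wedge\om .
$$
Under a variation of $\om$, the volume form varies by $\frac13\la\dot\om,\om\ra\vol$, and
$$
\dot\psi=*J\dot\om,\qquad J=\tfrac43\pi_1+\pi_7-\pi_{27}.
$$
We have $|\om|^2=7$ and $\Lambda^2_{14}=\{\beta:\beta\wedge\psi=0\}$. Finally,
\begin{equation}\label{eq:14}
\beta\wedge\beta'\wedge\om=-\la\beta,\beta'\ra\vol\qquad\text{for }\beta,\beta'\in\Lambda^2_{14},
\end{equation}
so $\Lambda^2_{14}$ contains no non-zero decomposable form.

Consider the $\ctG$-invariant functional on configurations
$$
\cS=\lambda+\int_Me^{4\phi}\Big(H\wedge\psi-\tfrac12\,\om\wedge d\om-\lambda\,\vol\Big).
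$$
This is the superpotential of de la Ossa, Larfors, Magill and Svanes \cite{DLMS}, with a Lagrange multiplier for the normalisation. The relation between its critical points and the heterotic equations is due to them; see also \cite{Br}. We need an exact form of this relation away from solutions, so we give the calculation. A configuration is a solution precisely when the following quantities vanish:
\begin{gather*}
e_1=7\tau_0+3\lambda,\qquad e_2=d\psi+4d\phi\wedge\psi,\qquad e_3=H+*(d\om+4d\phi\wedge\om)+\tfrac\lambda2\om,\\
e_4=F_\theta\wedge\psi,\qquad e_5=\textstyle\int_Me^{4\phi}\vol-1 .
\end{gather*}
Put $\alpha=\tau_1+d\phi$. This form is determined algebraically by $e_2$, since $\pi_7e_2=4\alpha\wedge\psi$.

\begin{prop}\label{prop:var}
At any configuration, consider a variation written as $\dot\om=\chi-3\dot\phi\,\om$ and $\dot H=\dot h+d\beta+2c(\dot\theta\wedge F_\theta)$. Then
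\begin{equation}\label{eq:var}
\dot\cS=\int_M\dot h\wedge\Psi+\int_Me^{4\phi}\Big(2c(\dot\theta\wedge e_4)-\beta\wedge e_2+\big(\dot\phi\,e_1+\la\chi,\Xi\ra\big)\vol\Big)-\dot\lambda\,e_5,
\end{equation}
where $\Xi=Je_3-\frac13e_1\om-6*(\alpha\wedge\om)$. Moreover $\cS=\lambda$ at every solution.
\end{prop}

\begin{proof}
Let $\sigma=e^{2\phi}\om$, so that $e^{4\phi}\om\wedge d\om=\sigma\wedge d\sigma$. We have $\dot\Psi=e^{4\phi}*J\chi$ and $\dot\sigma=e^{2\phi}(\chi-\dot\phi\,\om)$. The form $e^{4\phi}\vol$ varies by $(\frac13\la\chi,\om\ra-3\dot\phi)e^{4\phi}\vol$. By Stokes' theorem, the variation of $\frac12\int\sigma\wedge d\sigma$ is
$$
\int_M\dot\sigma\wedge d\sigma=\int_Me^{4\phi}\big(\la\chi,*(d\om+2d\phi\wedge\om)\ra-7\tau_0\dot\phi\big)\vol .
$$
Since $d\Psi=e^{4\phi}e_2$, we obtain \eqref{eq:var} with
\begin{align*}
\Xi&=JH-*(d\om+2d\phi\wedge\om)-\tfrac\lambda3\om\\
&=JH-(\tau_0+\tfrac\lambda3)\om-*\big((3\tau_1+2d\phi)\wedge\om\big)-\tau_3 .
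\end{align*}
On the other hand,
$$
Je_3=JH+(\tfrac43\tau_0+\tfrac23\lambda)\om+*\big((3\tau_1+4d\phi)\wedge\om\big)-\tau_3 .
$$
Subtracting gives the stated expression for $\Xi$. For the last claim, the integrand of $\cS$ equals $e^{4\phi}(e_3\wedge\psi-\frac32e_1\vol)$.
\end{proof}

We now regard $\cS$ as a function of $(h,q)$ through \eqref{eq:chart}. The metric of $x$, the connection $\theta$ and a positive definite metric on $\ad P$ define $L^2$ products, which we keep fixed. Let
$$
\cE(h,q)=(\cE_\xi,\cE_b,\cE_\ell)
$$
be the gradient of $\cS$ in $q$. The pairing $c$ is non-degenerate and $J$ is invertible. So by \eqref{eq:Hdot} and \eqref{eq:var}, the pair $(\cE_\xi,\cE_b)$ is obtained from $(e_1,\dots,e_4)$ by an invertible bundle map depending pointwise on $\xi$, and $\cE_\ell=-e_5$. Therefore $\cE$ and $(e_1,\dots,e_5)$ have the same zeros. At a zero, their linearisations differ by an invertible bundle map.

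\begin{lemma}\label{lem:noether}
The infinitesimal action of $\ctG$ preserves $s$. The form $\cE_b$ is coexact, and for all $\zeta\in\Om^0(TP/G)$
\begin{equation}\label{eq:noether}
\la\cE_\xi,\bfP\zeta+L_\zeta\xi\ra+\la\cE_b,B_{h,q}\zeta\ra=0 .
\end{equation}
Here $B_{h,q}\zeta=\iota_VH'-2c(\theta'(\zeta),F_{\theta'})+c(a\wedge L_\zeta\theta')$, and primes denote the components of $x(h,q)$. In particular $B=B_{0,0}$ has order zero.
\end{lemma}

\begin{proof}
From $dH'=c(F_{\theta'}\wedge F_{\theta'})$ and Cartan's formula we get
$$
L_VH'-2c(L_\zeta\theta'\wedge F_{\theta'})=d\big(\iota_VH'-2c(\theta'(\zeta),F_{\theta'})\big).
$$
By \eqref{eq:Hdot}, the action of $\zeta$ is represented by $\dot h=0$ and $\dot q=(\bfP\zeta+L_\zeta\xi,B_{h,q}\zeta,0)$. Invariance of $\cS$ gives \eqref{eq:noether}. Adding a closed form to $b$ does not change $\cS$, so $\cE_b$ is coexact.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

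When $P$ is proper, $\Gamma$ is compact by Lemma \ref{lem:proper}, whose proof uses nothing else in this section. In that case we take all auxiliary metrics to be $\Gamma$-invariant. The group $\Gamma$ acts linearly on $(h,q)$, and every construction below is equivariant.

\subsection{Linearisation and symbols}

The Hessian $\bfQ=D_q\cE(0,0)$ is symmetric. The symbol of $\bfP$ at a covector $v\neq0$ is
$$
(V,r)\mapsto(v\wedge\iota_V\om,\ 0,\ v\otimes r).
$$
It is injective, because $\iota_V\om$ has rank $6$ for $V\ne0$. The next lemma is a first order version of the symbol calculation in \cite[Section 4]{CGT}.

\begin{lemma}\label{lem:symbol}
The linearisations of $e_2,e_3,e_4$ at $x$, together with $\bfP^*\xi$ and $d^*b$, form a first order operator on $(\xi,b)$ with injective symbol.
\end{lemma}

\begin{proof}
Let $|v|=1$. An element of the kernel of the symbol satisfies $\iota_vb=0$ and
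$$
v\wedge(*J\gamma+4u\psi)=0,\qquad v\wedge b+*\big(v\wedge(\gamma+4u\om)\big)=0,\qquad v\wedge a\wedge\psi=0 .
$$
By the last equation, the components of $v\wedge a$ are decomposable elements of $\Lambda^2_{14}$. So $a=v\otimes r$ for some $r$. The two terms of the middle equation are orthogonal, so both vanish. Thus $b=0$ and $\gamma+4u\om=v\wedge\beta$ with $\beta\in\Lambda^2v^\perp$.

Write $\om=v\wedge\varpi+\Upsilon$, where $(\varpi,\Upsilon)$ is the induced $SU(3)$ structure on $v^\perp$. Decompose $\beta=t\varpi+\iota_X\Upsilon+\beta_8$, with $X\perp v$ and $\beta_8$ primitive of type $(1,1)$. With $V=tv+X$ we have
$$
\gamma=v\wedge\iota_V\om+v\wedge\beta_8-4u\om .
$$
The map $\om\mapsto\psi$ is $GL^+(7,\RR)$-equivariant, so $*J(v\wedge\iota_V\om)=v\wedge\iota_V\psi$. The $SU(3)$-module $\Lambda^3_1\oplus\Lambda^3_7$ has no irreducible summand of dimension $8$, so $v\wedge\beta_8\in\Lambda^3_{27}$. The first equation therefore reads
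$$
v\wedge*_6\big(\beta_8+\tfrac43u\varpi\big)=0,
$$
and gives $\beta_8=0$ and $u=0$. Hence $\xi$ is in the image of the symbol of $\bfP$. It is also in the kernel of the symbol of $\bfP^*$, so $\xi=0$.
\end{proof}

Define the slice
$$
\Sigma=\{(\xi,b,\ell):\ \bfP^*\xi=0,\ b\text{ is coexact}\},
$$
and let $\Sigma_k$ be its completion in the Sobolev norm $\|\cdot\|_k$. We fix $k\geq6$. The $L^2$ projection $\pi$ onto $\Sigma$ is bounded in every Sobolev norm. On $\xi$ it is $1-\bfP\bfG\bfP^*$, where $\bfG$ is the Green operator of $\bfP^*\bfP$.

\begin{prop}\label{prop:fred}
The operator $\pi\bfQ\colon\Sigma_k\to\Sigma_{k-1}$ has a finite-dimensional kernel $\cK\subset\Sigma$, and its image is the $L^2$-orthogonal complement of $\cK$. The kernel of $\pi D\cE(0,0)$ on $\cH^3\times\Sigma_k$ is isomorphic to $H^1_x$.
\end{prop}

\begin{proof}
Let $f=D\cE(0,0)(h,q)$. Differentiating Lemma \ref{lem:noether} at the origin, where $\cE=0$, shows that $f_b$ is coexact and $\bfP^*f_\xi=-B^*f_b$. Thus $(\pi f)_b=f_b$ and $f-\pi f=(-\bfP\bfG B^*f_b,0,0)$. It follows that
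\begin{equation}\label{eq:pif}
\|f\|_{k-1}\leq C\|\pi f\|_{k-1}.
\end{equation}
With the elliptic estimate given by Lemma \ref{lem:symbol}, we get
$$
\|q\|_k\leq C\big(\|\pi\bfQ q\|_{k-1}+\|q\|_0\big),\qquad q\in\Sigma_k .
$$
So $\pi\bfQ$ has closed image and finite-dimensional kernel $\cK$. By \eqref{eq:pif}, elements of $\cK$ are killed by $\bfQ$, and hence they are smooth. By symmetry the image is orthogonal to $\cK$.

Conversely, let $p\in\Sigma_{1-k}$ annihilate the image. Every smooth $q$ is the sum of an element of $\Sigma$ and an element $(\bfP\zeta,B\zeta+\beta,0)$ with $d\beta=0$. Elements of the second kind are orthogonal to the image of $\bfQ$, so they lie in its kernel. Hence $\la\bfQ q,p\ra=0$ for all smooth $q$, that is, $\bfQ p=0$ as a distribution. By Lemma \ref{lem:symbol} $p$ is smooth, and so $p\in\cK$.

Finally, by \eqref{eq:pif} and elliptic regularity, the kernel of $\pi D\cE(0,0)$ consists of the smooth $(h,q)\in\cH^3\times\Sigma$ on which the linearisations of $e_1,\dots,e_5$ vanish. A class in $H^1_x$ has a unique representative $(\xi,\ell)$ with $\bfP^*\xi=0$. This determines $h$ and a coexact $b$ by $\dot H-2c(a\wedge F_\theta)=h+db$, which gives the isomorphism.
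\end{proof}

\subsection{Reduction to finite dimensions}

The operator $\cE$ is affine in the first derivatives of $q$, with coefficients which are fibrewise analytic in $q$. The Sobolev spaces of orders $k$ and $k-1$ are Banach algebras. Hence $\cS$ and $\pi\cE\colon\cH^3\times\Sigma_k\to\Sigma_{k-1}$ are real analytic near the origin.

\begin{lemma}\label{lem:zeros}
Near the origin of $\cH^3\times\Sigma_k$, every zero of $\pi\cE$ is a smooth zero of $\cE$. On these zeros the Sobolev and $C^\infty$ topologies agree.
\end{lemma}

\begin{proof}
Suppose $\pi\cE=0$. Then $\cE_\ell=0$, and $\cE_b=0$ because it is coexact. Also $\cE_\xi=\bfP\zeta$ for some $\zeta\perp\ker\bfP$. The identity \eqref{eq:noether} extends by continuity to the completions, and gives
$$
\|\bfP\zeta\|_0^2=-\la\bfP\zeta,L_\zeta\xi\ra\leq C\|\xi\|_{C^1}\|\zeta\|_1\|\bfP\zeta\|_0\leq C'\|\xi\|_{C^1}\|\bfP\zeta\|_0^2 .
$$
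So $\cE=0$ if $\xi$ is small.

The equations $e_2=e_3=e_4=0$, $\bfP^*\xi=0$, $d^*b=0$ form a smooth quasilinear first order system for $(\xi,b)$, with parameters $h$ and $\ell$. By Lemma \ref{lem:symbol}, its symbol is injective when $q$ is $C^0$-small. Elliptic bootstrapping shows that $q$ is smooth, and bounds each of its Sobolev norms uniformly near the origin. The claim on topologies follows by interpolation.
\end{proof}

By Proposition \ref{prop:fred} and the analytic implicit function theorem, for small $(h,y)\in\cH^3\times\cK$ there is a unique small $w(h,y)\in\Sigma_k\cap\cK^\perp$ with
\begin{equation}\label{eq:LS}
\pi\cE\big(h,y+w(h,y)\big)\in\cK ,
\end{equation}
and $w$ is analytic. Define
$$
W(h,y)=\cS\big(h,y+w(h,y)\big).
$$
The derivatives of $w$ lie in $\Sigma_k\cap\cK^\perp$, so they are orthogonal to $\cE$ by \eqref{eq:LS}. Using \eqref{eq:var} we obtain, for all small $(h,y)$,
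\begin{equation}\label{eq:dW}
\partial_yW=\pi\cE\big(h,y+w(h,y)\big),\qquad \partial_hW(\dot h)=\int_M\dot h\wedge\Psi(h,y),
\end{equation}
where $\cK$ is identified with its dual. By Lemma \ref{lem:zeros}, $Z$ is homeomorphic to an open neighbourhood of $x$ in the set of solutions with $\bfP^*\xi=0$. Propositions \ref{prop:var} and \ref{prop:fred} now give all of (i), except that nearby solutions can be moved into this set.

\subsection{Gauge fixing}

This step follows the proof of Ebin's slice theorem \cite{Ebin}. Write $z=(\om,\phi,\theta)$. The metrics fixed above give a $G$-invariant Riemannian metric on $P$. The map $\zeta\mapsto E(\zeta)=\exp\circ\,\zeta$ is a chart of $\ctG$ at the identity.

\begin{lemma}\label{lem:coulomb}
For each triple $z'$ close to $z$ there is a unique small $\zeta(z')\perp\ker\bfP$ with $\bfP^*(E(\zeta)^*z'-z)=0$. It is smooth, and depends continuously on $z'$ in the $C^\infty$ topology.
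\end{lemma}

\begin{proof}
The left hand side takes values in $(\ker\bfP)^\perp$. As a function of $(\zeta,z')$, it is a $C^1$ map $C^{m+2,1/2}\times C^{m+4}\to C^{m,1/2}$ for each $m\geq0$. Its derivative in $\zeta$ at $(0,z)$ is $\bfP^*\bfP$, which is invertible on $(\ker\bfP)^\perp$. The implicit function theorem with $m=0$ gives existence and uniqueness.

For smooth $z'$, the section $\zeta(z')$ solves a smooth elliptic system of order two, so it is smooth. The derivative in $\zeta$ at $(\zeta(z'),z')$ is elliptic and is invertible for $m=0$, hence for all $m$. The implicit function theorem at this point gives continuity for every $m$.
\end{proof}

This completes the proof of (i).

\begin{lemma}\label{lem:proper}
Let $P$ be proper. If $z_n$ and $g_n^*z_n$ converge, with $g_n\in\ctG$, then a subsequence of $g_n$ converges.
\end{lemma}

\begin{proof}
Diffeomorphisms act properly on Riemannian metrics \cite{Ebin}. So we may assume that the diffeomorphisms $f_n$ covered by $g_n$ converge to some $f$. Parallel transport along short geodesics lifts $f_nf^{-1}$ to automorphisms $l_n\to1$. Then $g_n=l_nu_ng$, with $g$ fixed and $u_n$ gauge transformations. Both $l_n^*\theta_n$ and $u_n^*l_n^*\theta_n$ converge, so a subsequence of $u_n$ converges.
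\end{proof}

\begin{proof}[Proof of (ii)]
By Lemma \ref{lem:proper} the orbit relation is closed. The quotient map is open, so $\cN$ is Hausdorff. The same lemma shows that $\Gamma$ is compact. It is then a closed group of isometries of an invariant metric on $P$, hence a Lie group, and its Lie algebra is $\ker\bfP$.

We claim that if $z'$ and $g^*z'$ both lie in $z+\ker\bfP^*$ and are close enough to $z$, then $g\in\Gamma$. Otherwise there are such points $z_n\to z$ and $g_n^*z_n\to z$ with $g_n\notin\Gamma$. A subsequence of $g_n$ converges to an element of $\Gamma$. Multiplying on the right by its inverse, we may assume $g_n\to1$. Consider the maps, defined near $1\in\Gamma$, which send $j$ to the projection of $E^{-1}(g_nj)$ to $\ker\bfP$. They converge in $C^1$ to a local diffeomorphism taking $1$ to $0$. So there are $j_n\to1$ in $\Gamma$ with $g_nj_n=E(\zeta_n)$, $\zeta_n\perp\ker\bfP$ and $\zeta_n\to0$. Both $z_n$ and $E(\zeta_n)^*z_n$ lie in $z+\ker\bfP^*$. Uniqueness in Lemma \ref{lem:coulomb} gives $\zeta_n=0$, so $g_n\in\Gamma$, a contradiction.

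After shrinking $Z$, the continuous map $Z/\Gamma\to\cN$ is therefore injective, and the isotropy group of each point of $Z$ lies in $\Gamma$. If $U\subset Z$ is open, the solutions $z'$ with $E(\zeta(z'))^*z'\in U$ form an open set with the same image in $\cN$ as $U$. So the map is open.
\end{proof}

\subsection{The period map}

\begin{proof}[Proof of (iii)]
All derivatives of $W$ are taken at $0$. Since $\bfQ$ vanishes on $\cK$, we have $\partial_yw(0)=0$ and $\partial_y^2W=0$. Let $N=\partial_h\partial_yW\colon H^3(M)\to\cK^*$. By (i) and \eqref{eq:dW},
$$
H^1_x=\ker N\times\cK,\qquad d\Pi(\dot h,\dot y)=\big(\dot h,\ \partial_h^2W\,\dot h+N^*\dot y\big).
$$
Hence $O_x=\ker N^*$, and
$$
\dim H^1_x=b_3-\rk N+\dim\cK=b_3+\dim O_x .
$$
The image of $d\Pi$ thus has dimension $b_3$. It is isotropic, because $\partial_h^2W$ is symmetric and $\la N^*\dot y,\dot h\ra=0$ for $\dot h\in\ker N$. So it is Lagrangian.

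The image of $N$ is the annihilator of $O_x$. The components of $\partial_yW$ along a complement of $O_x$ in $\cK$ therefore cut out, transversally, an analytic manifold with tangent space $H^1_x$. Let $\kappa$ be the restriction to this manifold of the components along $O_x$. It has the stated properties. If $O_x=0$, then $Z$ is this manifold and $\Pi$ is an embedding near $0$. It is Lagrangian since $\la[\Psi],ds\ra=dW$ on $Z$.
\end{proof}

\section{Singular points}

In this section we prove Theorem \ref{thm:sing}.

\subsection{The standard embedding}

\begin{proof}[Proof of Theorem \ref{thm:sing}(i)]
Here $\om$ is torsion-free, $\phi$ is constant, and $H$ and $\lambda$ vanish. The bundle $P_M$ may consist of linear or of orthonormal frames. In both cases $c$ is an orthogonal sum over the two factors, and restricts to a non-zero multiple of the Killing form on $\mathfrak{so}(7)=\fg_2\oplus\Lambda^2_7$.

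Define $a\in\Om^1(\ad P_M)$ by $a(X)=\iota_X\om\in\Lambda^2_7$. It is parallel, so $d^\theta a=0$. The curvature of $\nabla$ takes values in $\fg_2$, so $c(a\wedge F_\theta)=0$. Thus $p=((0,0,a),0,0)$ satisfies $\bfQ p=0$ and defines a class in $H^1(KS_7)$. Moreover
$$
\cS(0,tp)=\frac{t^3}{3}\int_Mc(a\wedge[a\wedge a])\wedge\Psi .
$$
The form $c(a\wedge[a\wedge a])$ is $G_2$-invariant, so it is a constant multiple of $\om$. It is non-zero, because $(\mathfrak{so}(7),\fg_2)$ is not a symmetric pair and hence $[\Lambda^2_7,\Lambda^2_7]\not\subset\fg_2$. So $D^3\cS(p,p,p)\neq0$.

Suppose that a smooth curve of solutions is tangent to this class. After acting by a curve in $\ctG$, it has the form $x(h_t,q_t)$ with $\dot h_0=0$ and $\dot q_0=p$. Differentiate $\la\cE(h_t,q_t),p\ra=0$ twice at $t=0$:
$$
D^3\cS(p,p,p)+\la\ddot q_0,\bfQ p\ra+\int_M\ddot h_0\wedge D\Psi(p)=0 .
$$
The second term vanishes. So does the third, since $p$ changes neither $\om$ nor $\phi$. This is a contradiction.
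\end{proof}

\subsection{A flat manifold}

Let $D\simeq\ZZ_2^3$ be the group of diagonal matrices with entries $\pm1$ which preserve
$$
dx^{123}+dx^{145}+dx^{167}+dx^{246}-dx^{257}-dx^{347}-dx^{356}.
$$
It acts on the coordinates by its seven non-trivial characters $\chi_1,\dots,\chi_7$. The relation $\chi_i\chi_j\chi_l=1$ holds exactly for the seven triples above. A regular bipartite graph has a perfect matching, so we can list the non-trivial elements of $D$ as $f_1,\dots,f_7$ with $\chi_i(f_i)=1$. Choose homomorphisms $\nu_i\colon D\to\frac12\ZZ/\ZZ$ with $\nu_i(f_i)\neq0$. Then
$$
(f\cdot x)_i=\chi_i(f)x_i+\nu_i(f)
$$
is a free action on $T^7=\RR^7/\ZZ^7$. Set $M_0=T^7/D$.

We call a field on $M_0$ \emph{constant} if its lift to $T^7$ is. There are no non-zero constant vector fields or $2$-forms, and the constant $3$-forms form a space of dimension $7$. Let $\om$ be the pull-back of the $3$-form above by a diagonal matrix with distinct positive entries.

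Let $\rho\colon D\to G$ be a homomorphism with $\fg^D=0$. Let $P=(T^7\times G)/D$, with its flat connection $\theta$. With a constant dilaton this gives a solution $x$, for any $c$.

\begin{prop}\label{prop:flat}
Near $x$, the family $Z$ consists of the pairs $(\om',\theta+a)$ with $\om'$ and $a$ constant and
\begin{equation}\label{eq:flat}
[a\wedge a]\wedge*'\om'=0 .
\end{equation}
These have constant dilaton, $H=0$ and $\lambda=0$. We have $\ker\bfP=0$. The isotropy group $\Gamma$ fixes each $\om'$, and acts on $a$ as the centraliser of $\rho(D)$ in $G$.
\end{prop}

\begin{proof}
An element of $\Gamma$ covers an isometry of $M_0$, which lifts to an affine map of $\RR^7$ normalising $\pi_1(M_0)$. The linear part normalises $D$, so it permutes the coordinate axes. It preserves $\ZZ^7$, whose generators have distinct lengths, so it is diagonal. It preserves $\om$, so it lies in $D$. Up to a deck transformation, the lift to $\RR^7\times G$ is then $(x,g)\mapsto(x+\tau,jg)$, where $j$ is constant because $\theta$ is preserved. For this map to descend, $j$ must centralise $\rho(D)$. Every such $j$ occurs, with $\tau=0$. This describes the action of $\Gamma$, and shows that the metric on $\ad P$ can be taken constant.

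On $T^7$, both $\bfP$ and the operator of Lemma \ref{lem:symbol} are homogeneous of order one with constant coefficients. The parameter $\ell$ only contributes a constant term. As the symbols are injective, all non-zero Fourier modes of elements of $\ker\bfP$ and of $\cK$ vanish. Thus $\ker\bfP=0$, and $\cK$ consists of constant fields. The maps $\cE$ and $\pi$ preserve constant fields, so \eqref{eq:LS} can be solved among them. By uniqueness, $w(h,y)$ is constant.

For constant fields we have $F=\frac12[a\wedge a]$, and $c(F\wedge F)=0$ by the Jacobi identity. So \eqref{eq:system} reduces to $\lambda=0$ and \eqref{eq:flat}, and then $H=0$. The condition $\bfP^*\xi=0$ is automatic.
\end{proof}

Let $D_0\simeq\ZZ_2^2$ be the image of $(\chi_1,\chi_2,\chi_3)\colon D\to\{\pm1\}^3$. Suppose that $D_0$ is a subgroup of $G$ equal to its own centraliser, and let $\rho$ be this map. Then $\fg=\fg^1\oplus\fg^2\oplus\fg^3$, where $D$ acts on $\fg^i$ by $\chi_i$. A constant $a$ has the form $\sum_{i=1}^3a_idx^i$ with $a_i\in\fg^i$. The three forms $dx^{ij}\wedge*'\om'$, for $1\le i<j\leq3$, are linearly independent. So \eqref{eq:flat} defines the cone
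$$
C=\{(a_1,a_2,a_3)\in\fg^1\times\fg^2\times\fg^3:\ [a_i,a_j]=0\text{ for all }i,j\}.
$$
An open ball about the vertex of $C/D_0$ is homeomorphic to all of $C/D_0$, by radial rescaling. By Theorem \ref{thm:main}(ii), if $P$ is proper then
\begin{equation}\label{eq:open}
\cM\text{ has an open subset homeomorphic to }\RR^8\times C/D_0 .
\end{equation}
The isotropy groups of its points lie in $\Gamma$, which is compact and discrete, hence finite.

\begin{proof}[Proof of Theorem \ref{thm:sing}(ii)]
Take $G=SO(3)$, with $D_0$ the diagonal subgroup. Then $C$ is the union of the three axes in $\RR^3$, and $C/D_0=Y$.

For $P_{M_0}\times_{M_0}P_K$, apply Proposition \ref{prop:flat} to $SO(7)\times SO(3)$, using the inclusion $D\subset SO(7)$ on the first factor. Equation \eqref{eq:flat} and the centraliser both split as products. On the first factor $\mathrm{tr}(F\wedge F)=0$, so by \eqref{eq:14} equation \eqref{eq:flat} means $F=0$, independently of $\om'$. The open set \eqref{eq:open} is therefore multiplied by a finite quotient of an algebraic cone. This factor is semialgebraic, so it has an open subset homeomorphic to a Euclidean space.

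Over the vertex of $Y$, the local rational homology of $Y\times\RR^m$ has rank $2$. At a point of an orbifold it has rank at most $1$.
\end{proof}

The three branches are the familiar branches of flat connections on the Hantzsche--Wendt $3$-manifold; see \cite{Barbosa}. The role of Proposition \ref{prop:flat} is to show that the coupled system has no other nearby solutions.

\subsection{Arbitrary singularities}

As is usual for universality theorems (compare \cite{Vakil}), we break a polynomial into elementary operations.

\begin{lemma}\label{lem:tri}
For every real algebraic set $X\subset\RR^n$ there are vector spaces $U_1,U_2,U_3$, linear forms $p_i$ on $U_i$, and a trilinear form $t$ on $U_1\times U_2\times U_3$ such that
$$
\{dt=0,\ p_1>0,\ p_2>0,\ p_3>0\}\simeq X\times\RR^3 .
$$
\end{lemma}

\begin{proof}
Let $f$ be the sum of the squares of equations for $X$, so that $X=\{f=0,\ df=0\}$. Starting from the coordinates $z_1,\dots,z_n$, compute $f=z_d$ by steps
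$$
z_j=R_j(z_1,\dots,z_{j-1}),\qquad n<j\leq d,
$$
where each $R_j$ is an affine function or a product of two variables. Give each variable the colour $1$ or $2$. We can arrange that the two factors in every product have different colours, by first copying one factor into a new variable. Introduce variables $\mu_j$ of colour $3$ and set
$$
t_0=z_d+\sum_{j>n}\mu_j(z_j-R_j).
$$
This polynomial is affine in the variables of each colour.

The equations $\partial t_0/\partial\mu_j=0$ express the $z_j$ as polynomials in $z_1,\dots,z_n$. The equations $\partial t_0/\partial z_j=0$, for $j>n$, are unitriangular in $\mu$ and do the same for the $\mu_j$. Once all these hold, $t_0=f$, and the chain rule gives $\partial t_0/\partial z_i=\partial f/\partial z_i$ for $i\leq n$. Thus $\{t_0=0,\ dt_0=0\}\simeq X$.

Let $y_i$ be the vector of variables of colour $i$, and let $U_i$ have coordinates $(p_i,y_i)$. The function
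$$
t=p_1p_2p_3\;t_0(y_1/p_1,\ y_2/p_2,\ y_3/p_3)
$$
is trilinear. Where all $p_i>0$, use $p_i$ and $y_i/p_i$ as coordinates. There $dt=0$ is equivalent to $t_0=0$ and $dt_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}(iii)]
Take $t$ from Lemma \ref{lem:tri}, and regard it as an alternating $3$-form on $U=U_1\oplus U_2\oplus U_3$. Let $\fg=U\oplus U^*$, with $U^*$ central and $[v,v']=t(v,v',\cdot)$ for $v,v'\in U$. This Lie algebra is nilpotent, and the duality pairing $c$ is invariant; it is a $T^*$-extension in the sense of \cite{Bord}. The group $D_0$ acts on $\fg^i=U_i\oplus U_i^*$ by the $i$th sign, preserving the bracket and $c$. Let $G=\exp(\fg)\rtimes D_0$, with $\exp(\fg)$ simply connected. Then $D_0$ is its own centraliser, and
$$
C=\{dt=0\}\times U^* .
$$
The open subset of $C$ where all $p_i>0$ is disjoint from its non-trivial $D_0$-translates. So $C/D_0$ has an open subset homeomorphic to $X\times\RR^3\times U^*$. By \eqref{eq:open} and Theorem \ref{thm:main}(ii), it remains to show that $P$ is proper.

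Let $\theta_n$ and $u_n^*\theta_n$ converge. Write the value of $u_n$ at a base point as $\exp(r_n)d_n$, with $r_n\in\fg$ and $d_n\in D_0$. The image in $D_0$ of the holonomy of a loop does not depend on the connection, and every $\sigma\in D_0$ arises from some loop. The holonomy of $\theta_n$ along that loop is $m_n\sigma$, with $m_n$ bounded in $\exp(\fg)$. The holonomy of $u_n^*\theta_n$ is bounded too, so
$$
\exp(-r_n)\,m_n\exp(\sigma r_n)
$$
is bounded. Reducing modulo $U^*$, the $U$-component of $(\sigma-1)r_n$ is bounded for each $\sigma$. As $D_0$ fixes no non-zero vector, the $U$-component of $r_n$ is bounded. Since $U^*$ is central, the same reasoning now bounds the $U^*$-component. So the values of $u_n$ at the base point have a convergent subsequence.
\end{proof}

\section{Unobstructed solutions with torsion}

We begin with the torsion-free case.

\begin{lemma}\label{lem:joyce}
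If $G$ is trivial and $\om$ is torsion-free, then $d[\Psi]\colon H^1_x\to H^4(M)$ is an isomorphism. In particular $O_x=0$.
\end{lemma}

\begin{proof}
Integrating $d\dot\om\wedge\om=-3\dot\lambda\,\vol$ gives $\dot\lambda=0$. By \cite[Proposition 3.3]{CGT2}, the infinitesimal deformations of the system with $\lambda=0$, modulo Lie derivatives, are the pairs with $\dot\om$ harmonic and $\dot\phi$ constant. The normalisation gives $4\dot\phi=-\frac13\la\dot\om,\om\ra$. Hence $\dot\Psi=e^{4\phi}*(-\pi_1+\pi_7-\pi_{27})\dot\om$, and the projections preserve harmonic forms.
\end{proof}

Let $\om_0$ be torsion-free with $b_1(M)=0$, and let $\phi_0$ be the normalising constant. Let $P$ be a $U(1)^2$-bundle with a connection whose curvature forms $F_1,F_2$ are harmonic. They lie in $\Om^2_{14}$ since $b_1=0$. Let $c$ be the pairing with quadratic form $r_1r_2$.

Part (i) of the next result is an abelian analogue of \cite[Theorem 1.1]{CGMT}, and we follow that paper in fixing $[\Psi]$. Part (ii) is a geometric form of the principle that a parity symmetry constrains a $3$-dimensional superpotential \cite{GKW}.

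\begin{prop}\label{prop:pert}
Suppose that $F_1\wedge F_2$ is exact and not identically zero.
\begin{enumerate}
\item[(i)] For small $\epsilon\neq0$ there is a solution $x_\epsilon$ for the pairing $\epsilon c$, with $H\neq0$ and $O_{x_\epsilon}=0$, whose $3$-form tends to $\om_0$.
\item[(ii)] If a diffeomorphism $\iota$ satisfies $\iota^*\om_0=-\om_0$ and $\iota^*F_j=\delta F_j$ for $j=1,2$, with the same sign $\delta$, then $x_\epsilon$ has $\lambda=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F_1\wedge F_2=d\eta$ with $\eta$ coexact. For a pair $a=(a_1,a_2)$ of coexact $1$-forms, put
$$
\eta(a)=\eta+a_1\wedge F_2+F_1\wedge a_2+a_1\wedge da_2 ,
$$
so that $d\eta(a)=(F_1+da_1)\wedge(F_2+da_2)$. In this proof $q,\Sigma,\pi,\bfP,\cE$ refer to the trivial group at $(\om_0,\phi_0)$. The gradient $\cE(h,q)$ makes sense for any $3$-form $h$, and is still given by \eqref{eq:var}. Define
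$$
\cF_\epsilon(h,q,a)=\Big(\pi\cE\big(h+\epsilon\eta(a),q\big),\ \ \pi_{\mathrm h}(\Psi-\Psi_0),\ \ \pi_{\mathrm c}*_0\big((F_j+da_j)\wedge\Psi\big)_{j=1,2}\Big),
$$
where $\pi_{\mathrm h}$ and $\pi_{\mathrm c}$ are the harmonic and coexact projections for $\om_0$. We use Sobolev order $k$ on the source and $k-1$ on the target.

We have $\cF_0(0)=0$, and the derivative there is block triangular. The block from $(h,q)$ to the first two components has index $b_3-b_4=0$ by Proposition \ref{prop:fred}, and is injective by Lemma \ref{lem:joyce}. The other diagonal block is a multiple of $a_j\mapsto*_0(da_j\wedge\psi_0)$. On coexact $1$-forms the square of this operator is the Laplacian \cite[Section 5.2]{Bryant}, so it is invertible. Hence $\cF_\epsilon$ has a unique small zero for small $\epsilon$, and $D\cF_\epsilon$ is invertible there.

This zero defines a configuration $x_\epsilon$ for $\epsilon c$, with curvatures $F_j+da_j$ and $H=h+db+\epsilon\eta(a)$. The first component of $\cF_\epsilon$ gives $e_2=0$ and $e_5=0$. Then $(F_j+da_j)\wedge\Psi$ is closed, so its Hodge dual is coexact because $b_1=0$. The third component therefore gives $e_4=0$. Apply \eqref{eq:var} to a lift to $P$ of a vector field $V$. It shows that $\cE_\xi$ is orthogonal to $(L_V\om,L_V\phi)$ for all $V$. The argument of Lemma \ref{lem:zeros} now gives $\cE_\xi=0$, smoothness, and $C^\infty$ convergence as $\epsilon\to0$. So $x_\epsilon$ is a solution. Since $\epsilon^{-1}dH\to F_1\wedge F_2\ne0$, we have $H\neq0$.

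Take an infinitesimal deformation of $x_\epsilon$ with $[\dot\Psi]=0$. The metric of $\om_0$ has no Killing fields, so $V\mapsto\bfP^*(L_V\om,L_V\phi)$ is invertible for small $\epsilon$. After adding an infinitesimal automorphism, we may thus assume that $\bfP^*(\dot\om,\dot\phi)=0$ and that $\dot a$ is coexact. The deformation then lies in the kernel of $D\cF_\epsilon$, so it vanishes. This proves (i).

In (ii), $\iota$ is an orientation-reversing isometry which fixes $\psi_0$ and $\eta$. The form $-\iota^*\om$ is positive, with dual $4$-form $\iota^*\psi$ and volume form $-\iota^*\vol$. By \eqref{eq:system} and \eqref{eq:H}, the map
$$
(\om,\phi,a,H,\lambda)\longmapsto(-\iota^*\om,\ \iota^*\phi,\ \delta\iota^*a,\ \iota^*H,\ -\lambda)
$$
takes solutions to solutions. It acts on $(h,q,a)$ by a linear isometry, and preserves the gauge conditions and the equation $[\Psi]=[\Psi_0]$. So it fixes the unique small zero of $\cF_\epsilon$, and $\lambda=0$.
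\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We use the following facts from \cite[Sections 12.2 and 12.6]{joy}. The manifold $M$ resolves twelve disjoint singular $3$-tori in an orbifold $T^7/\ZZ_2^3$. The Poincar\'e duals of the twelve disjoint exceptional submanifolds $T^3\times S^2$ form a basis of $H^2(M)$. The resolution can be made equivariant under an affine involution which reverses the flat $3$-form. This gives a structure $\om_0$ of holonomy $G_2$, and an involution $\iota$ with $\iota^*\om_0=-\om_0$ which permutes the twelve classes up to sign.

An orbit of length two provides a non-zero integral eigenclass of either sign. An orbit of length one provides an eigenclass of one sign. So there are six non-zero integral classes with the same eigenvalue $\delta$ which come from distinct orbits. Their pairwise cup products vanish. Let $\beta_1,\dots,\beta_6\in\Om^2_{14}$ be their harmonic representatives. By unique continuation, there is a point at which none of them vanishes.

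Suppose that $\beta_i\wedge\beta_j=0$ at this point for all $i\neq j$. By \eqref{eq:14}, the $\beta_i$ are orthogonal there, and $\beta_1$ has rank $4$ or $6$. If the rank is $6$, wedging with $\beta_1$ is injective on $\Lambda^2$, which is impossible. If the rank is $4$, then $\beta_1\in\Lambda^2U$ for a $4$-dimensional space $U$ of covectors, and the kernel of wedging with $\beta_1$ lies in $\Lambda^2U$. The six forms are then a basis of $\Lambda^2U$. So $\Lambda^2_{14}$ contains a non-zero decomposable form, which is again impossible.

Thus some $\beta_i\wedge\beta_j$ with $i\ne j$ is exact and not identically zero. Apply Proposition \ref{prop:pert} with $F_1=2\pi\beta_i$ and $F_2=2\pi\beta_j$.
\end{proof}

\end{document}
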